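\documentclass[a4paper,12pt]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{asmp}{Assumption}
\newtheorem{step}{Step}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\norm}[1]{\lVert #1\rVert}

\title{Fiat Money and Robust Inefficiency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Overlapping generations economies in which fiat money cannot support a Pareto optimum have been regarded as exceptional. We show that they are not. Whenever there are at least two goods or at least three periods of life, there is an open set of stationary exchange economies in which every equilibrium is inefficient, whatever the quantity of money and however new money is given away. The set contains smooth economies with one consumer per generation. We also identify the only obstruction: a stationary economy has an optimal monetary equilibrium from every initial condition unless it has an optimal barter path from some initial condition. Hence optimal equilibria exist for all stationary economies, or for a dense set of them, exactly when there is one good and life lasts two periods.
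\end{abstract}

\section{Introduction}

Can fiat money always lead a competitive economy to a Pareto optimum? \citet{Samuelson1958} showed that trade among overlapping generations (OLG) can be inefficient, and that an intrinsically useless asset can remove the inefficiency without taxing anyone. His example suggests a general proposition: once money is available, at least one equilibrium is optimal. Either barter is already efficient, or money can take a value that makes the economy so.

\citet{COZ1979} found counterexamples, but later work suggests that the proposition is sound for well-behaved stationary economies. Such economies have optimal steady states under broad conditions \citep{OkunoZilcha1983,KehoeLevine1985,BenvenisteCass1986}. \citet{Burke1995} proves a generic existence theorem for nearly stationary economies and concludes that the counterexamples are atypical. Yet with several goods or longer lives, an economy cannot simply jump to a steady state. It must get there from its initial condition. The question is therefore whether stationary economies have an optimal equilibrium \emph{path}, at least generically.

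This paper answers that question and makes three contributions. First, and most importantly, the answer is no. If there are at least two goods or at least three periods of life, an open set of stationary economies has no optimal equilibrium (Theorem~\ref{thm:robust}). The conclusion covers barter, every constant money stock, positive or negative, and every sequence of money-financed gifts. It survives small nonstationary changes in tastes and endowments. Second, we show that failure has only one possible source. If no barter path has bounded prices, then an optimal monetary equilibrium exists from every initial condition (Theorem~\ref{thm:existence}). Since a barter path with bounded prices is optimal, money can fail only when an optimal barter path exists but is out of reach. Finally, we examine the scope of the failure. It occurs with discounted constant relative risk aversion (CRRA) utility (Proposition~\ref{prop:CRRA}), and in our leading example one arbitrarily small tax removes it (Proposition~\ref{prop:tax}).

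The mechanism is easiest to see with three periods of life. The young borrow from the middle-aged, and their demand for loans is inelastic. A high interest rate leaves them poor in middle age, so they lend little and the next interest rate is high as well. Low rates perpetuate themselves in the same way. An economy that starts without private debts is in the low-rate regime, which is inefficient. Money competes with loans and raises the interest rate. If it raises the rate close to zero, however, the economy tips into the high-rate regime. Real balances then grow without bound, which cannot happen in equilibrium. Thus money can be valued only if it leaves the inefficiency in place.

\subsection{Related literature}

Three lines of work are relevant. The first concerns the existence of optimal equilibria with fiat money. The stationary model with one good and two periods is classical \citep{Gale1973}. The counterexamples of \citet{COZ1979} use variation across generations or departures from monotone convex preferences. \citet{Burke1995} shows that, for an open and dense set of the stationary economies he considers, an optimal equilibrium continues to exist under small variations across generations.\footnote{Our description follows the published summary of that paper.} Theorem~\ref{thm:robust} shows that, in the environment of \S\ref{sec:model}, no genericity result is available beyond one good and two periods. To our knowledge it gives the first open set of stationary economies without an optimal equilibrium. Optima can be supported when lump-sum taxes are also allowed \citep{BalaskoShell1981,Burke1987}. Our result shows that the taxes cannot be dispensed with.

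The most recent existence theorems are those of \citet{Dognini2025,Dognini2026}. They apply to economies that are ``prone to savings,'' meaning that low saving in any period forces that period's return uniformly below the growth rate. Dognini allows nonstationary economies, which Theorem~\ref{thm:existence} does not. Within the stationary class our condition on returns is weaker, because it restricts only entire market-clearing paths.

The second line concerns rational bubbles. The proof of Theorem~\ref{thm:existence} uses two techniques from it. \citet{HiranoToda2025a} show that an asset cannot become negligible if interest rates without it would be too low. \citet{HiranoToda2025b} deduce Pareto efficiency from the fact that a bubble remains comparable to aggregate income. We apply these steps to a pure bubble, with many goods and arbitrary lifetimes. The welfare step is a version of the criterion of \citet{Cass1972}, developed for OLG economies by \citet{BalaskoShell1980} and \citet{OkunoZilcha1980}.

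The third line concerns OLG dynamics with a state variable. The recursion in our leading example has the form studied by \citet{Tirole1985}, with consumption loans in the role of capital. In that production model, \citet{PhamToda2025} use a dividend-paying asset that crowds out capital to refute a claim about the necessity of bubbles. \citet{BCS1980} reduce long lives to two periods by relabeling goods and consumers. Our two-good construction is a variant of their reduction that keeps one consumer per generation.

\section{Environment and monetary transfers}\label{sec:model}

\subsection{Consumers and endowments}

There are $L\ge1$ perishable goods at each date $t=0,1,\dotsc$. Each generation has $I\ge1$ consumers and lives for $n\ge2$ periods. Generation $t\ge1-n$ is alive at dates $\max\{t,0\},\dots,t+n-1$. Members of generations $t<0$ are the \emph{initial consumers}. Consumer $h$ has an endowment $e^h$ and a utility function $U^h$ over nonnegative bundles of the goods available during her life. We write $\norm{\cdot}$ for the $\ell^1$ norm, $\one$ for a vector of ones, and $\one_j$ for the $j$th unit vector.

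\begin{asmp}[Preferences and endowments]\label{asmp:regular}
Endowments are strictly positive. Each $U^h$ is a continuous, concave, nondecreasing function with values in $[-\infty,\infty)$. It is finite on the open orthant, and it is strictly increasing and strictly concave on the set where it is finite.
\end{asmp}

We maintain Assumption~\ref{asmp:regular} except in explicitly specified examples. An economy is \emph{stationary} if every generation $t\ge0$ consists of the same types $(U^i,e^i)_{i=1}^I$. Unless we say otherwise, an initial consumer of type $i$ owns the remaining part of $e^i$, and her utility is $U^i$ with consumption before date $0$ fixed at the endowment. A stationary economy is then described by its types alone.

We give endowments the Euclidean topology and utilities the topology of uniform convergence on compact subsets of the open orthant. A set that is open in this topology is also open in the finer $C^k$ topologies. An economy is \emph{smooth} if each utility function is $C^\infty$ on the open orthant, has a positive gradient and a negative definite Hessian there, and equals $-\infty$ on the boundary.

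\subsection{Equilibrium}

An \emph{equilibrium} consists of prices $p_t\in\R^L_{++}$, nominal transfers $m^h\in\R$, and bundles $c^h$ such that all markets clear, $p\cdot c^h=p\cdot e^h+m^h$, and $c^h$ maximizes $U^h$ among bundles that cost no more. Prices are in units of money, which pays no interest. We call an equilibrium
\begin{itemize}
\item \emph{barter} if $m^h=0$ for all $h$;
\item \emph{monetary} if the initial consumers receive $m^h=\theta^hM$, where $M>0$, $\theta^h\ge0$ and $\sum_h\theta^h=1$, and nobody else receives a transfer;
\item \emph{tax-free} if $m^h\ge0$ for all $h$;
\item an equilibrium with \emph{nonpositive money} if $m^h\le0$ for the initial consumers and $m^h=0$ for all others.
\end{itemize}
Tax-free equilibria include barter and monetary equilibria, and they allow new money to be given to anyone at any date. Nonpositive money includes barter and the negative money of \citet{Gale1973} and \citet{KehoeLevine1985}. An equilibrium is \emph{admissible} if it is tax-free or has nonpositive money. It is \emph{optimal} if no feasible allocation makes every consumer weakly better off and some consumer strictly better off.

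Let $\mathcal H_t$ be the set of consumers in generations $t$ and earlier, and let $M_t=\sum_{h\in\mathcal H_t}m^h$ be the money stock. Summing budget constraints and using market clearing through date $t$ gives
\begin{equation}
M_t=\sum_{h\in\mathcal H_t}\sum_{s>t}p_s\cdot(c^h_s-e^h_s),\qquad t\ge-1. \label{eq:money}
\end{equation}
The right-hand side is aggregate net saving.

\section{When money restores optimality}\label{sec:positive}

\subsection{Barter paths and bounded prices}

We begin with a sufficient condition for optimality. Proofs omitted from the text are in Appendix~\ref{sec:proofs}.

\begin{lem}[Bounded prices]\label{lem:bounded}
Consider a stationary economy with arbitrary initial consumers. An equilibrium with no transfers to generations $t\ge0$ is optimal if $\sup_t\norm{p_t}<\infty$.
\end{lem}

A \emph{barter path} is a sequence of strictly positive prices $(p_t)_{t\ge0}$ with the following property. When generations $t\ge0$ optimize without transfers, markets clear at all dates $t\ge n-1$, and the right-hand side of \eqref{eq:money} is zero for all $t\ge n-2$. These conditions do not involve the initial consumers. Viewed from date $n-1$, a barter path is an equilibrium in which those already alive hold claims on each other that sum to zero. We call the path \emph{bounded} if $\sup_t\norm{p_t}<\infty$. In that case the proof of Lemma~\ref{lem:bounded} shows that this equilibrium is optimal.

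\begin{thm}[Optimal monetary equilibrium]\label{thm:existence}
Suppose a stationary economy has no bounded barter path. Then, for arbitrary initial consumers satisfying Assumption~\ref{asmp:regular} and arbitrary shares $(\theta^h)$, there is an optimal monetary equilibrium with $\inf_tM/\norm{p_t}>0$.
\end{thm}

To see the idea, suppose money is redeemed for goods at a distant date, and look at the date when its real value is lowest. If that value were negligible, the economy from then on would resemble a barter path whose price level never exceeds its starting value. No such path exists. Real balances therefore stay away from zero as redemption is postponed indefinitely, and Lemma~\ref{lem:bounded} applies to the limit.

\subsection{One good and two periods}

In the classical model every barter path can be reached at once.

\begin{cor}[Classical case]\label{cor:classical}
If $L=1$ and $n=2$, every stationary economy has an optimal barter or monetary equilibrium.
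\end{cor}

\begin{proof}
By Theorem~\ref{thm:existence}, we may assume there is a bounded barter path. Zero saving means that each generation $t\ge0$ consumes its total endowment when old, and hence also when young. The initial old consume their endowments when they have no money. The path is thus a barter equilibrium, and it is optimal by Lemma~\ref{lem:bounded}.
\end{proof}

This argument works because barter leaves no link between successive generations. We next show that the conclusion fails as soon as there is room for such a link.

\section{When money cannot restore optimality}\label{sec:negative}

\subsection{A three-period economy}\label{subsec:example}

Let $L=I=1$ and $n=3$. Each consumer has endowment $(0,1,0)$ and utility
\[
v(x)+\log y+\log z,\qquad v'(x)=g(x)/x,
\]
where $x,y,z$ denote consumption in youth, middle age, and old age. The two initial consumers keep the endowments and utility terms of their remaining ages. The function $g:(0,\infty)\to(0,\infty)$ is continuous and nonincreasing, and
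\begin{equation}
g(1/3)>1,\qquad g(2/5)<1/2. \label{eq:g}
\end{equation}
For instance, $v(x)=-x^{-4}/320$ gives $g(1/3)=81/80$ and $g(2/5)=125/256$.

Let $R_t=p_t/p_{t+1}$ be the gross interest rate. The choice of generation $t\ge0$, given its transfer $m_t$, is characterized by
\begin{equation}
R_tx_t=g(x_t)y_t,\qquad z_t=R_{t+1}y_t,\qquad R_tx_t+2y_t=1+m_t/p_{t+1}. \label{eq:foc}
\end{equation}
When $m_t=0$, write $x_t=X(R_t)$ and $y_t=Y(R_t)$. These functions solve
\[
R=\frac{g(X)}{X(2+g(X))},\qquad Y=\frac{1}{2+g(X)}.
\]
Hence $X$ is a continuous decreasing bijection of $(0,\infty)$, and $Y$ is continuous and nonincreasing. The young borrow $X$. The middle-aged divide what remains after repayment equally between consumption and saving, so they save $Y$. Condition \eqref{eq:g} and the budget $RX+2Y=1$ give
\begin{equation}
Y(1)<1/3<X(1),\qquad X(1/2)<2/5<Y(1/2). \label{eq:crossing}
\end{equation}
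By continuity we may fix $\delta\in(0,1/2)$ such that
\begin{equation}
Y(1-\delta)<X(1+\delta). \label{eq:delta}
\end{equation}

\begin{prop}[Interest rate traps]\label{prop:example}
Every admissible equilibrium of this economy has $R_t<1-\delta$ for all $t$, and none is optimal.
\end{prop}

\begin{proof}
By \eqref{eq:foc}, $R_tx_t(1+2/g(x_t))=1+m_t/p_{t+1}$. The left-hand side is increasing in $x_t$, and so is $y_t=R_tx_t/g(x_t)$. Therefore $m_t\ge0$ implies
\begin{equation}
x_t\ge X(R_t),\qquad Y(R_t)\le y_t\le Y(R_t)+\frac{m_t}{2p_{t+1}}. \label{eq:normal}
\end{equation}
Market clearing at $t+1$ turns \eqref{eq:money} into $M_t=-p_{t+1}x_{t+1}+p_{t+2}z_t$, or
\begin{equation}
x_{t+1}=y_t-M_t/p_{t+1}. \label{eq:loans}
\end{equation}

Suppose money is nonpositive. Then \eqref{eq:loans} gives $X(R_{t+1})\ge Y(R_t)$. At date $0$ the old consume nothing and the middle-aged consume at most $1/2$, so $X(R_0)\ge1/2$. By \eqref{eq:crossing},
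\begin{equation}
R_0<1/2,\qquad\text{and}\qquad R_t\le1/2\implies R_{t+1}<1/2. \label{eq:low}
\end{equation}
Thus $R_t<1/2$ for all $t$.

Suppose instead that the equilibrium is tax-free. Then $M_t\ge m_t\ge0$, so \eqref{eq:normal} and \eqref{eq:loans} give $X(R_{t+1})\le Y(R_t)$. By \eqref{eq:delta},
\begin{equation}
R_t\ge1-\delta\implies R_{t+1}>1+\delta. \label{eq:high}
\end{equation}
If some $R_t\ge1-\delta$, prices therefore converge to zero. But \eqref{eq:loans} and $y_t\le1$ imply $p_{t+1}\ge M_t$. This is a contradiction unless all transfers are zero, a case already covered.

In either case $y_t-z_t=(1-R_{t+1})y_t>\delta Y(1)$ for all $t\ge0$. At each date $t\ge1$, move $\kappa=\delta Y(1)$ units from the middle-aged to the old. Every generation $t\ge0$ gains, because $(y_t-\kappa)(z_t+\kappa)>y_tz_t$. No initial consumer loses.
\end{proof}

As Theorem~\ref{thm:existence} leads one to expect, this economy does have an optimal barter path. If the initial middle-aged owed $1/3$ to the initial old, we would have $x_0=1/3$ and $R_0>1$. Prices would then be summable by \eqref{eq:high}, and the first welfare theorem would apply. Creating that debt amounts to taxing one initial consumer to pay another. Proposition~\ref{prop:example} says that printing money cannot substitute for the tax.

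\subsection{Robust nonexistence}

The example has zero endowments and logarithmic terms, but neither feature is essential. Given a reference economy $(\bar U^h,\bar e^h)$, call an economy \emph{$\varepsilon$-close} to it if, for every $h$, we have $\norm{e^h-\bar e^h}<\varepsilon$ and $|U^h(c)-\bar U^h(c)|<\varepsilon$ for all bundles $c$ with coordinates in $[\varepsilon,1/\varepsilon]$. The next theorem is the main result.

\begin{thm}[Robust inefficiency]\label{thm:robust}
Let $I\ge1$, and suppose $L\ge2$ or $n\ge3$. There are a reference economy and an $\varepsilon>0$ such that no $\varepsilon$-close economy, stationary or not, has an optimal admissible equilibrium. The $\varepsilon$-close stationary economies form a nonempty open set that contains smooth economies.
\end{thm}

These economies do have barter equilibria \citep{BCS1980,Wilson1981}. What they lack is an optimal one. When $n\ge3$, the open set includes time-separable utilities. When $n=2$ and $I=1$, there is a single initial consumer, so the theorem covers every possible transfer to her, of either sign.

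A local stability argument would not prove the theorem. The equilibria are infinite sequences, there may be a continuum of them, and a perturbation might create new ones far from any steady state. We instead bound relative prices uniformly over all nearby economies and all admissible policies. The implications \eqref{eq:low} and \eqref{eq:high} are strict and involve only a few dates, so they then survive by compactness.

Combining Theorem~\ref{thm:robust} with Corollary~\ref{cor:classical} gives a complete classification.

\begin{cor}[Classification]\label{cor:classification}
Fix $L$, $n$, and $I$. The following are equivalent.
\begin{enumerate}
\item[(i)] Every stationary economy has an optimal barter or monetary equilibrium.
\item[(ii)] A dense set of stationary economies has an optimal admissible equilibrium.
\item[(iii)] $L=1$ and $n=2$.
\end{enumerate}
The same holds within the class of smooth economies.
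\end{cor}

\subsection{CRRA preferences}

In \S\ref{subsec:example}, the curvature of utility depends on age. Money can also fail when preferences are homothetic and have the usual discounted form. Let $L=I=1$ and $n=3$, with endowment $(0,1-\omega,\omega)$ and utility
\[
u(x)+\beta u(y)+\beta^2u(z),\qquad u'(c)=c^{-\gamma}.
\]
As before, initial consumers keep the endowments and utility terms of their remaining ages.

\begin{prop}[CRRA preferences]\label{prop:CRRA}
Suppose $\beta=\beta(\gamma)$ satisfies $\beta^{1/\gamma}\to b>1$ as $\gamma\to\infty$, and
\begin{equation}
\frac{b^2-1}{1+b+b^2}<\omega<1-\frac1b. \label{eq:omega}
\end{equation}
Then, for all sufficiently large $\gamma$, no tax-free equilibrium is optimal.
\end{prop}

The interval in \eqref{eq:omega} is never empty. The condition on $\beta$ has a demographic interpretation. Suppose individuals have any fixed discount factor $\beta_0>0$ and each cohort is $G<1$ times as large as the previous one. Measuring each cohort's consumption per young person alive at the same date yields a constant-population economy with $\beta=\beta_0G^{1-\gamma}$, so $b=1/G$. If $G=2/3$, condition \eqref{eq:omega} says that the old own between $5/19$ and $1/3$ of output.

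\subsection{A one-time tax}

We return to the economy of \S\ref{subsec:example}. Money can push it into the high-rate regime but cannot survive there. Withdrawing the money at the right moment solves the problem at almost no fiscal cost.

\begin{prop}[Temporary money]\label{prop:tax}
For every $\epsilon>0$, the economy of \S\ref{subsec:example} has an optimal equilibrium with only two nonzero transfers. The initial old receive $M>0$, and one generation $T$ pays a tax $M$ whose real value $M/p_T$ is below $\epsilon$.
\end{prop}

\section{Conclusion}

With one good and two periods of life, a stationary economy with fiat money always has an optimal equilibrium. For every other number of goods and length of life, this property fails on an open set, even if money may be negative or may be given away at any date. Failure requires an optimal barter path that the economy cannot reach from its initial condition.

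The results do not say how large the set of failures is. Our open sets surround special economies, and the CRRA result needs high risk aversion together with a shrinking population or a discount factor above one. Whether calibrated life-cycle models can fall in this set remains open. So does the question of whether one small tax generically suffices to restore optimality.

\appendix

\section{Proofs}\label{sec:proofs}

The first two proofs use a standard boundary property of demand. Fix a type $(U,e)$ and a constant $C_0$. Let $f(q)$ be demand without transfers at lifetime prices $q\gg0$. It is single-valued and continuous. We claim that
\[
K=\{q\gg0:\norm q=1,\ f(q)\le C_0\one\}
\]
is compact. Otherwise there are $q^\nu\in K$ with $q^\nu\to q$, $q_j=0$ for some $j$, and $f(q^\nu)\to c$. Then $U(c)\ge U(e)>-\infty$ and $q\cdot c=q\cdot e>0$. For small $\sigma>0$, the bundle $(1-\sigma)c+\one_j$ is strictly better than $c$ and strictly cheaper at $q$. This contradicts the optimality of $f(q^\nu)$ for large $\nu$. Consequently, if a generation receives no transfers and its consumption is bounded by $C_0$, all prices during its life are within a fixed factor of each other. Below, $C$ denotes constants that do not depend on the date or the horizon.

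\subsection{Proof of Lemma~\ref{lem:bounded}}

Suppose a feasible allocation $(\tilde c^h)$ dominates $(c^h)$. The numbers $d^h=p\cdot(\tilde c^h-c^h)$ are nonnegative, and at least one is positive. Thus $D_t=\sum_{h\in\mathcal H_t}d^h$ is nondecreasing and eventually positive. Feasibility through date $t$ gives
\[
D_t\le\sum_{h\in\mathcal H_t}\sum_{s>t}p_s\cdot(\tilde c^h_s-c^h_s)\le C\norm{p_t}\max_h\norm{\tilde c^h-c^h},
\]
where the maximum is over members of $\mathcal H_t$ alive at $t+1$. Both $\norm{p_t}$ and the maximum are bounded above. Hence $D_t$ is bounded, and both are also bounded away from zero for large $t$.

Since $\sum_hd^h<\infty$, there is a sequence of consumers of one type along which $\norm{\tilde c^h-c^h}$ stays away from zero while the cost difference at normalized lifetime prices tends to zero. A subsequential limit gives $q\in K$ and $\tilde c\ne f(q)$ with $q\cdot\tilde c=q\cdot f(q)$ and $U(\tilde c)\ge U(f(q))$. This contradicts strict concavity. \qed

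\subsection{Proof of Theorem~\ref{thm:existence}}

For $T\ge n$, consider the finite economy with consumers $\mathcal H_T$ and goods dated $0,\dots,T+n-1$. Give each initial consumer $h$ an extra endowment $\theta^h\one$ at date $T+1$, which she can sell but does not consume.

A finite exchange economy has a free-disposal quasi-equilibrium with nonzero prices if consumption sets are closed, convex and bounded below, preferences are continuous, convex and locally nonsatiated, and each endowment weakly exceeds some consumable bundle \citep[Proposition 17.BB.2]{MWG1995}. These conditions hold here. A consumer alive at a date with a positive price has positive income, so she maximizes utility. Strict monotonicity then makes all prices during her life positive. Because lives overlap, all prices are positive. We therefore have a competitive equilibrium $p^T$ with exact market clearing.

Put $M^T=\norm{p^T_{T+1}}$. Initial consumer $h$ has income $p^T\cdot e^h+\theta^hM^T$, and \eqref{eq:money} holds with $M_t=M^T$ for $t\le T$. Consumption is bounded uniformly in $T$, so the bound on relative prices applies to generations $0,\dots,T$. Normalize $\max_{t\le T+1}\norm{p^T_t}=1$, and let $\tau(T)$ attain the maximum.

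Suppose $M^T\to0$ along a subsequence. Since $M^T\ge C^{-(T+1-\tau(T))}$, we have $T-\tau(T)\to\infty$. Along a further subsequence, $p^T_{\tau(T)+t}$ converges for every $t\ge0$ to some $\hat p_t\gg0$ with $\norm{\hat p_t}\le1$. By continuity of demand, markets clear at $\hat p$ for $t\ge n-1$. By \eqref{eq:money}, aggregate saving at $\hat p$ equals $\lim M^T=0$ for $t\ge n-2$. Thus $\hat p$ is a bounded barter path, contrary to hypothesis.

Hence $\liminf_TM^T>0$. Equation \eqref{eq:money} also gives $M^T\le C\norm{p^T_t}$ for $0\le t\le T$. Along a subsequence, therefore, $M^T\to M>0$ and $p^T_t\to p_t\gg0$ for every $t$, with $\norm{p_t}\le1$. By continuity of demand, the limit is a monetary equilibrium with shares $(\theta^h)$. It satisfies $M/\norm{p_t}\ge M$ and is optimal by Lemma~\ref{lem:bounded}. \qed

\subsection{Proof of Theorem~\ref{thm:robust}}

We construct a reference economy with positive endowments whose net trades obey the equations of \S\ref{subsec:example}. We then pass to nearby economies.

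\begin{step}\label{step:reference}
The reference economy.
\end{step}

Take $g(x)=\min\{x^{-4}/80,2\}$, which satisfies \eqref{eq:g}. Define $v,X,Y,\delta$ as in \S\ref{subsec:example}, and set
\[
\bar c=3nI,\qquad \underline R=v'(\bar c)/5<1/5,\qquad \overline R=5\bar c.
\]
Choose $\eta>0$ and then $\Lambda$ such that
\begin{equation}
\eta<\underline R/5,\qquad v'(\eta)>5\overline R,\qquad
\Lambda>\max\{n\bar c,\ \bar c\,\overline R^{\,n},\ 2\underline R^{-n}/\eta\}. \label{eq:constants}
\end{equation}
Let $\tilde v,\tilde u:\R\to\R$ equal $v$ and $\log$ on $[\eta,\infty)$ and follow their tangent lines below $\eta$. Their slopes are at most $2/\eta$. Let $\phi(\zeta)=\min\{\Lambda\zeta,\zeta/\Lambda\}$. All $I$ types are identical.

For $n\ge3$ and $L=1$, the endowment is $(1,\dots,1)$. Given a bundle $(c_1,\dots,c_n)$, put
\[
x=c_1-1,\qquad y=c_2,\qquad z=c_3-1,\qquad \zeta_j=c_j-1\quad(j\ge4).
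\]
We call ages $j\ge4$ \emph{idle}. For $n=2$ and $L=2$, name the goods $A$ and $B$. A bundle is $(c_A,c_B,c_A',c_B')$, where primes denote the second period. The endowment is $(1,2,2,1)$, there are no idle ages, and
\[
x=c_A-1,\qquad y=c_B+c_A'-3,\qquad z=c_B'-1.
\]
In both cases the endowment corresponds to $(x,y,z)=(0,1,0)$, and utility is
\[
\bar U=\tilde v(x)+\tilde u(y)+\tilde u(z)+\sum_{j\ge4}\phi(\zeta_j).
\]
Initial consumers are defined as in \S\ref{sec:model}. Let $\pi_t$ be the date-$t$ price of the single good, or of $A$ if $n=2$, and let $R_t=\pi_t/\pi_{t+1}$.

For larger $L$, split the last good into $\ell$ varieties so that there are $L$ goods in total. Divide its endowment equally, and replace its quantity in $\bar U$ by $(\sum_{l=1}^\ell\sqrt{c_l})^2/\ell$. At positive prices, all consumers buy the varieties of a given date in the same proportions, namely $c_l\propto p_l^{-2}$. Market clearing forces equal quantities and equal prices. The equilibria are therefore those of the unsplit economy, with which we work in Steps \ref{step:choices} and \ref{step:traps}. In every case $\bar U$ is finite, continuous, concave and strictly increasing on the closed orthant. It need not be strictly concave.

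We also use the \emph{two-sided} reference economy, in which dates and generations range over $\mathbb Z$. There we define $M_t$ by the right-hand side of \eqref{eq:money}. By market clearing, $M_t-M_{t-1}$ is the total transfer to generation $t$. A two-sided equilibrium is tax-free if all $m^h\ge0$ and all $M_t\ge0$. It has nonpositive money if all $m^h=0$ and all $M_t\le0$. A \emph{reference equilibrium} is either a two-sided equilibrium of one of these kinds or an ordinary, one-sided equilibrium with nonpositive money.

\begin{step}\label{step:choices}
In a reference equilibrium, every noninitial consumer has $y\ge1/5$, $x,z>\eta$, and $\zeta_j=0$, and she satisfies \eqref{eq:foc} with $\pi$ in place of $p$.
\end{step}

Feasibility gives $x,y,z,\zeta_j\le\bar c$. Consider a noninitial member of generation $t$, with budget multiplier $\lambda>0$. Let $P$ be the lowest price among the goods entering her $y$. She consumes such goods only at this price, so her net trade in them is worth at most $P(y-1)$. We have $x\tilde v'(x)\le2$, $z\tilde u'(z)\le1$, and $\sum_j\max\{\zeta_j,0\}/\Lambda\le1$. By the first-order conditions, her net purchases of all other goods cost at most $4/\lambda$. Her transfer is nonnegative and $\lambda P\ge\tilde u'(y)=1/\max\{y,\eta\}$, so
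\[
1-y\le\frac{4}{\lambda P}\le4\max\{y,\eta\}.
\]
Since $\eta<1/5$, this implies $y\ge1/5$.

If $n=2$, generation $t$ thus consumes at least $16I/5$ units of $B_t$ and $A_{t+1}$ together. Each good has supply $3I$, so the generation consumes at least $I/5$ of each. Hence both have price $\pi_{t+1}$. For every $n$, then, $x,y,z$ have prices $\pi_t,\pi_{t+1},\pi_{t+2}$, and $\lambda\pi_{t+1}=1/y$.

The condition $\tilde v'(x)\le R_t/y$ gives $R_t\ge\underline R$ at every date. The condition for $z$ gives $\max\{z,\eta\}\ge R_{t+1}y>\eta$. Therefore $z=R_{t+1}y>\eta$ and $R_{t+1}\le\overline R$. The lower bound on interest rates also yields the following fact for all consumers, including initial ones.
\begin{itemize}
\item[$(*)$] A consumer with $\zeta_j<0$ consumes nothing at ages $1,2,3$ and has no positive net trade at any age before $j$.
\end{itemize}
Otherwise she could give up earlier consumption at a marginal utility cost of at most $2/\eta$ and gain at least $\Lambda\underline R^n>2/\eta$ at age $j$.

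It remains to bound $R_0$ in the one-sided case. Suppose a member of generation $-1$ has $y>1/2$. By $(*)$ and $m^h\le0$, we have $\pi_0(y-1)+\pi_1z\le0$. Her first-order conditions give $z=R_0y$ as above, so $2y\le1$, a contradiction. Any older consumer has only idle ages after date $0$, so $(*)$ and $m^h\le0$ make her date-$0$ net trade nonpositive. By market clearing,
\begin{equation}
\text{the average of $x$ in generation $0$ is at least }1/2. \label{eq:start}
\end{equation}
For a member with $x\ge1/2$, we get $R_0=yv'(x)\le\bar c\le\overline R$.

Now $R_t\le\overline R$ at every date. For a noninitial consumer, $\tilde v'(x)\le5\overline R<v'(\eta)$, so $x>\eta$ and $v'(x)=R_t/y$. Fact $(*)$ excludes $\zeta_j<0$. If $\zeta_j>0$, then $1/\Lambda=\lambda\pi_{t+j-1}\ge\overline R^{\,-n}/\bar c$, contrary to \eqref{eq:constants}. Thus $\zeta_j=0$, and the budget constraint completes \eqref{eq:foc}.

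\begin{step}\label{step:traps}
Traps and improving transfers in the reference economy.
\end{step}

Let $x_t,y_t,m_t$ now denote averages over generation $t$. By Step~\ref{step:choices}, the inequalities \eqref{eq:normal} hold for each noninitial consumer, and hence for the averages. In a two-sided equilibrium, \eqref{eq:money} becomes
\[
M_t=I\pi_{t+1}(y_t-x_{t+1}).
\]
If the equilibrium is tax-free, then $M_t\ge Im_t$, so $X(R_{t+1})\le Y(R_t)$ and \eqref{eq:high} holds. If money is nonpositive, then $X(R_{t+1})\ge Y(R_t)$ and the implication in \eqref{eq:low} holds.

In a one-sided equilibrium with nonpositive money, $M_t$ is the value of the initial consumers' lifetime net trades. For $t\ge0$, equation \eqref{eq:money} therefore shows that $I\pi_{t+1}(y_t-x_{t+1})$ equals the value of their net trades through date $t+1$. This value is nonpositive for each initial consumer. Indeed, all her ages after $t+1$ are idle. If she is a net seller at one of them, $(*)$ applies. If not, the value is at most $m^h\le0$. Hence $X(R_{t+1})\ge Y(R_t)$ again. Together with \eqref{eq:start}, this gives both parts of \eqref{eq:low}.

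Next let $\kappa=\delta/10$. Let $\Delta$ be the change in a lifetime bundle that subtracts $\kappa$ at age $2$ and adds $\kappa$ at age $3$. If $n=2$, it instead subtracts $\kappa$ units of $B$ in the first period and adds $\kappa$ units of $B$ in the second. For a split good, the change is spread equally over varieties. Two-sided reference equilibria have the following property.
\begin{itemize}
\item[(G)] If $R_{t+1}\le1-\delta$, generation $t$ can divide its total bundle plus $I\Delta$ among its members so that each is strictly better off.
\end{itemize}
To prove it, replace each member's $(y,z)$ by $(y-\kappa,z+\kappa)$. She gains, because $y-z\ge\delta/5>\kappa$ and $y-\kappa>\eta$. Moreover, the new bundles can be taken strictly positive. This is immediate for $n\ge3$. For $n=2$, the generation retains at least $I(1/5-\kappa)>0$ units of both $B_t$ and $A_{t+1}$, and we share each good in proportion to $y+3-\kappa$.

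\begin{step}\label{step:bounds}
Uniform bounds in nearby economies.
\end{step}

Consider an admissible equilibrium of an $\varepsilon$-close economy with $\varepsilon<1/(2L)$. Every coordinate of consumption is below a constant $C_0$, and every coordinate of an endowment is at least $1/(2L)$. By compactness, continuity and strict monotonicity, there are $a,\sigma>0$ such that, for all small $\varepsilon$,
\[
\bar U\bigl((1-\sigma)c+\varepsilon\one+\one_j\bigr)\ge\bar U(c+\varepsilon\one)+a
\]
for all $j$ and all $0\le c\le C_0\one$. Suppose also that $2\varepsilon<a$ and $C_0+2\le1/\varepsilon$. Then each noninitial consumer $h$ strictly prefers $(1-\sigma)c^h+\varepsilon\one+\one_j$ to $c^h$, so it costs more. Let $q$ be her lifetime price vector. Since $q\cdot c^h\ge q\cdot e^h\ge\norm q/(2L)$, we obtain
\[
q_j>\Bigl(\frac{\sigma}{2L}-\varepsilon\Bigr)\norm q\qquad\text{for all }j.
\]
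For small $\varepsilon$, all prices in any $n$ consecutive dates are thus within a fixed factor of each other. The factor does not depend on the economy, the equilibrium, or the dates. Let $\pi_t$ be the price of the first good and $R_t=\pi_t/\pi_{t+1}$. Equation \eqref{eq:money} gives
\begin{equation}
M_t\le C\pi_t,\qquad t\ge0. \label{eq:balances}
\end{equation}

\begin{step}\label{step:limit}
There are $\varepsilon>0$ and $T_0$ such that, in every $\varepsilon$-close economy, (i) equilibria with nonpositive money satisfy \eqref{eq:low} for all $t\ge0$; (ii) tax-free equilibria satisfy \eqref{eq:high} for $t\ge T_0$; and (iii) admissible equilibria satisfy (G) for $t\ge T_0$.
\end{step}

Suppose not. For each large $\nu$ there is a $(1/\nu)$-close economy with an admissible equilibrium in which one of the statements fails at a date $t_\nu$, where $t_\nu\ge\nu$ in cases (ii) and (iii). Pass to a subsequence along which the same statement fails, the equilibria are of the same kind, and $t_\nu$ is either constant or tends to infinity. In the latter case, relabel date $t_\nu$ as date $0$. Normalize $\pi_0=1$. By Step~\ref{step:bounds} and a diagonal argument, we may assume that each bundle converges and each price converges to a positive limit. Markets clear in the limit, and the weak sign restrictions on $m^h$ and $M_t$ are preserved.

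Each limit bundle $c=\lim c^\nu$ maximizes $\bar U^h$ among bundles that cost no more. Otherwise $p\cdot c>0$, and by continuity there is $\tilde c\gg0$ with $p\cdot\tilde c<p\cdot c$ and $\bar U^h(\tilde c)>\bar U^h(c)$. The utility $U^{h,\nu}$ of this consumer in economy $\nu$ satisfies
\[
U^{h,\nu}(\tilde c)\to\bar U^h(\tilde c),\qquad
U^{h,\nu}(c^\nu)\le U^{h,\nu}(c^\nu+\one/\nu)\le\bar U^h(c^\nu+\one/\nu)+1/\nu\to\bar U^h(c).
\]
This contradicts the optimality of $c^\nu$ for large $\nu$. The limit is therefore a reference equilibrium of the same kind. It is two-sided in cases (ii) and (iii).

A failure of \eqref{eq:low} or \eqref{eq:high} consists of weak inequalities on at most two interest rates. It persists in the limit, contradicting Step~\ref{step:traps}. If (G) fails, the limit has $R_1\le1-\delta$. Step~\ref{step:traps} then provides increments that sum to $I\Delta$ and give all members of generation $0$ strictly positive and strictly better bundles. Add the same increments to the bundles $c^\nu$. For large $\nu$ the results lie in a compact subset of the open orthant, where utilities converge uniformly. By the displayed bound on $U^{h,\nu}(c^\nu)$, they are strict improvements. So (G) holds for large $\nu$, again a contradiction.

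\begin{step}
Inefficiency and openness.
\end{step}

Take $\varepsilon$ and $T_0$ from Step~\ref{step:limit}, reducing $\varepsilon$ if necessary so that Step~\ref{step:bounds} applies. Consider an admissible equilibrium of an $\varepsilon$-close economy. If money is nonpositive, then $R_t<1/2$ for all $t$. Otherwise the equilibrium is tax-free with some positive transfer. Then \eqref{eq:balances} keeps $\pi_t$ away from zero, and \eqref{eq:high} forces $R_t<1-\delta$ for all $t\ge T_0$.

In both cases (G) applies to every generation $t\ge T_0$. What generation $t+1$ gives up under $I\Delta$ is exactly what generation $t$ receives. Give generation $T_0-1$ what generation $T_0$ gives up, and leave all earlier bundles unchanged. The result is a feasible Pareto improvement.

A stationary economy has finitely many distinct characteristics, including those of its initial consumers, and these depend continuously on the types. Closeness is defined by strict inequalities on compact sets, so the $\varepsilon$-close stationary economies form an open set. To find a smooth member, keep the reference endowments and take
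\[
U(c)=\int\bar U(c+s)\psi(s)\,ds+\alpha\sum_j\log c_j,
\]
where $\psi$ is a $C^\infty$ probability density with compact support in the open orthant near the origin, and $\alpha>0$ is small. This function is smooth and satisfies Assumption~\ref{asmp:regular}. It converges to $\bar U$ uniformly on compact subsets of the open orthant as $\alpha\to0$ and the support shrinks to the origin. For $n\ge3$ it is additively separable over time. \qed

\subsection{Proof of Proposition~\ref{prop:CRRA}}

In this proof $x_t,y_t,z_t$ denote the consumption of the young, middle-aged and old \emph{at date $t$}, so $x_t+y_t+z_t=1$. Let $r_t=(\beta R_t)^{1/\gamma}$. In a tax-free equilibrium, the Euler equations and \eqref{eq:money} give
\begin{equation}
y_{t+1}=r_tx_t,\qquad z_{t+1}=r_ty_t=\omega+R_tx_t+M_{t-1}/p_{t+1}\ge\omega+R_tx_t. \label{eq:CRRA}
\end{equation}
By \eqref{eq:omega}, we can choose $\rho\in(1/(1-\omega),b)$. Since $(r^2-1)/(1+r+r^2)$ is continuous and increasing for $r>0$, we can also choose $b'>b$ such that
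\begin{equation}
r^2-1<\omega(1+r+r^2)\qquad\text{for }0<r\le b'. \label{eq:bprime}
\end{equation}
Take $\gamma>2$ so large that $\omega+\rho^\gamma/\beta\le1-1/\rho$ and $(b')^{\gamma-2}\ge\beta$.

We first show that $r_t$ is bounded. Under barter, $z_0=\omega\le1-1/\rho$. If $z_t\le1-1/\rho$, then $r_t(1-z_t)=y_{t+1}+z_{t+1}\le1$ gives $r_t\le\rho$. Equation \eqref{eq:CRRA} then gives $z_{t+1}\le\omega+\rho^\gamma/\beta\le1-1/\rho$. By induction, $r_t\le\rho$ for all $t$.

If some transfer is positive, \eqref{eq:CRRA} gives $p_{t+1}\ge M_{t-1}$, so prices stay away from zero. It also gives $R_tx_t\le1$ and $\omega\le z_{t+2}=r_{t+1}r_tx_t$. Hence
\[
r_{t+1}\ge\omega R_t/r_t=(\omega/\beta)r_t^{\gamma-1}.
\]
If $r_t$ were unbounded, it would at least double at every date from some point on, and prices would tend to zero. So in either case $r_t\le\bar r$ for some $\bar r$. From $z_{t+1},z_{t+2}\ge\omega$ we obtain $x_t\ge\omega/\bar r^2$ and $y_t,r_t\ge\omega/\bar r$. All these sequences therefore lie in a compact subset of $(0,\infty)$.

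Now take geometric means over $t=0,\dots,N-1$. Choose a subsequence of $N$ along which the mean of $r_t$ converges to its upper limit $r$ and the mean of $x_t$ converges to some $x>0$. Shifting dates by one does not affect the limits. The means of $y_t$, $z_t$ and $R_t$ thus converge to $rx$, $r^2x$ and $r^\gamma/\beta$. By \eqref{eq:CRRA},
\[
z_{t+1}\ge\omega(x_{t+1}+y_{t+1}+z_{t+1})+R_tx_t.
\]
The geometric mean of a sum is at least the sum of the geometric means, so
\[
r^2\ge\omega(1+r+r^2)+r^\gamma/\beta.
\]
This inequality requires $r^{\gamma-2}<\beta$, and hence $r<b'$. Then \eqref{eq:bprime} gives $r^\gamma/\beta<1$. Consequently $\liminf_tp_t^{1/t}=\beta/r^\gamma>1$.

Choose $\lambda\in(1,\beta/r^\gamma)$, so that $\lambda^t/p_t$ is bounded. At each date $t\ge1$, move $\kappa_t=\kappa\lambda^t/p_t$ from the middle-aged to the old. Then $\kappa_{t+1}=\lambda R_t\kappa_t$. By concavity, the consumer who is middle-aged at $t\ge1$ gains at least
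\[
\beta\kappa_t\bigl[\lambda\beta R_tu'(z_{t+1}+\kappa_{t+1})-u'(y_t-\kappa_t)\bigr].
\]
We have $\beta R_tu'(z_{t+1})=u'(y_t)$ and $\lambda>1$, and consumption is bounded away from zero. For small $\kappa>0$, the gain is therefore positive for all $t$. No initial consumer loses, so the equilibrium is not optimal. \qed

\subsection{Proof of Proposition~\ref{prop:tax}}

We use the notation of \S\ref{subsec:example}. Set $p_0=1$ and give $M\in[0,1/2)$ to the initial old. The initial middle-aged consume $y_{-1}=1/2$ and $z_{-1}=R_0/2$. Starting from $x_0=1/2-M$, define
\[
R_t=X^{-1}(x_t),\qquad p_{t+1}=p_t/R_t,\qquad x_{t+1}=Y(R_t)-M/p_{t+1}
\]
for as long as $x_t>0$. Observe that \eqref{eq:foc}, together with \eqref{eq:loans} at $t-1$ and $t$, implies goods market clearing, $x_{t+1}+y_t+z_{t-1}=1$.

Let $x^*=X(1-\delta)$, and let $S$ be the set of $M$ for which $x_t\ge x^*$ for all $t$. By \eqref{eq:crossing}, $0\in S$. The set is closed and contained in $[0,1/2-x^*]$, so it has a maximum $\bar M<1/2$. The path generated by $\bar M$ is an admissible equilibrium. By Proposition~\ref{prop:example}, it has $x_t>x^*$ for all $t$.

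For $M>\bar M$, let $T$ be the first date with $x_T<x^*$. By continuity, $T\to\infty$ as $M\downarrow\bar M$. Since $R_t\le1-\delta$ for $t<T$, we have $M/p_T\le(1-\delta)^T$. Fix $M>\bar M$ so close to $\bar M$ that $T\ge1$ and $M/p_T<\min\{\epsilon,Y(1)\}$. Then $x_T\ge Y(1)-M/p_T>0$.

Keep $p_0,\dots,p_T$ and $x_0,\dots,x_T$, but tax generation $T$ by $M$. Its conditions \eqref{eq:foc}, with $m_T=-M$, are solved by
\[
y_T=\Bigl[2+g(x_T)\Bigl(1+\frac{M}{p_Tx_T}\Bigr)\Bigr]^{-1},\qquad R_T=\frac{g(x_T)y_T}{x_T}.
\]
Changing $R_T$ does not affect the choices $x_t,y_t$ of earlier generations. The money stock is zero from $T$ on. We complete the equilibrium by setting $x_{T+1}=y_T$, then $R_t=X^{-1}(x_t)$ and $x_{t+1}=Y(R_t)$ for $t>T$, and $z_t=R_{t+1}y_t$ for all $t\ge-1$. Because $x_T<x^*$,
\[
x_{T+1}<\frac{1}{2+g(x^*)}=Y(1-\delta)<X(1+\delta).
\]
By \eqref{eq:delta} and induction, $R_t>1+\delta$ for all $t>T$. The aggregate endowment thus has finite value $\sum_tp_t$. A Pareto improvement would cost strictly more than this amount in total and so could not be feasible. \qed

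\end{document}
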